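\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\let\emptyset\varnothing
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Robust Optimality of Nested Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a multiproduct monopolist whose one-dimensional model of demand may omit some of the uses that consumers have for her goods. Once the omitted uses can be worth as much as an explicit finite threshold, a nested menu (tiered pricing) maximizes her worst-case profit among all stochastic mechanisms. This holds for any number of goods, any pattern of complements and substitutes, and any costs. It needs neither a nesting condition nor quasi-concavity. The proof constructs a least favorable market in which the best nested menu is Bayesian optimal. Under a regularity condition, we also solve the problem below the threshold. Finally, if the model is exactly right, costs are zero, and consumers can buy repeatedly, some nested menu earns at least 48\% of the optimal profit.
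\end{abstract}

\newpage

\section{Introduction}

Firms that sell many products often arrange them in tiers, each containing the one below. Yang (2023, 2025) explains this practice in a model where consumers differ in one dimension and have non-additive values. He calls a bundle dominated if a larger bundle sells at least as much when each is sold alone at its monopoly price. He shows that, under quasi-concavity assumptions, tiers are optimal if the undominated bundles are nested. When this \emph{nesting condition} fails, the seller may do better with non-nested bundles and lotteries, and the optimal mechanism is in general unknown. Tiers, however, appear in markets with very different demand systems. Is there a reason for them that does not depend on the shape of demand? Which tiers should be offered when the nesting condition fails, and how much can they lose?

We address these questions for a seller who treats the one-dimensional model as a conservative estimate. Each consumer may have further uses for the goods, worth at most $\eps$ in total, where $\eps$ may be infinite. The seller knows only that these uses obey free disposal. They can involve any combination of goods and can be correlated in any way with the modeled type, so actual types may be fully multidimensional. The seller evaluates a mechanism by the profit that it guarantees.

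Our main result (Theorem~\ref{thm:main}) is that, for every such model, the best nested menu is optimal among all stochastic mechanisms once $\eps$ reaches a finite threshold $\eps^*$. The only substantive assumption is that higher types value upgrades more. We construct a single admissible market in which no mechanism beats that menu. If the best nested assignment is unique and $\eps>\eps^*$, then every optimal mechanism must offer its tiers at its prices.

The required uncertainty can be very small. We bound $\eps^*$ by the distance between the best nested menu and the usual marginal-revenue bound on profit (Proposition~\ref{prop:threshold}). In a case of the example that Yang (2023) gives for the failure of nested bundling, $\eps^*$ is about $0.001$, while the two tiers are priced at $1$ and about $11.6$.

Two further results concern smaller $\eps$. Theorem~\ref{thm:char} solves the problem for every $\eps$ under a regularity condition. Each time the menu asks consumers to give up a good as they trade up, the seller loses $\eps$ times the number of consumers who take that step. Theorem~\ref{thm:approx} treats $\eps=0$ without any regularity. If costs are zero and the seller cannot prevent repeated purchases, tiers earn at least 48\% of the optimal profit, however many goods there are.

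We give three applications. The first shows that nested bundling is Bayesian optimal exactly when raising the values of upgrades cannot lower the optimal profit. The second solves the problem of a seller who has arbitrary bounds on what her top consumers would pay to switch between bundles. The third shows that a seller with several product lines should tier each line separately.

\paragraph{Discussion of Intuition.} Suppose that the seller offers good $1$ to low types and good $2$, at a higher markup, to high types. A high type with an unforeseen need for good $1$ may then trade down. If the options are instead $\{1\}$ and $\{1,2\}$, an unforeseen need can only move him up. So the profit from tiers with increasing markups is safe.

It is less clear that nothing else is safer, since a seller facing ambiguity can often hedge with lotteries. To see why she cannot, take $\eps=\infty$. Let $J(b,q)$ be the most that she can earn, according to her model, by selling a sequence of upgrades to the top $q$ consumers when they already own $b$. Then $J(\emptyset,q)-J(b,q)$ is the opportunity cost of handing $b$ to those consumers. Consider the market in which the profit from selling $q$ units of $b$ \emph{equals} this opportunity cost, for every $b$ and $q$. Dynamic programming shows that every upgrade is worth at least as much there as in the model, so this market is admissible. Because $J(b,q)$ increases in $q$, no bundle has a marginal profit above the slope of $J(\emptyset,\cdot)$. No mechanism can therefore earn more than $J(\emptyset,1)$, which is the profit from the best tiers.

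\subsection{Related Literature}

Conditions for the Bayesian optimality of pure or nested bundling are given by Haghpanah and Hartline (2021), Bergemann et al.\ (2022), Ghili (2023), and Yang (2023, 2025). Feng (2025) studies tree-shaped menus, and Zhong (2026) studies strong complements. Yang (2026) gives conditions on demand elasticities under which one set of products is optimal for all type distributions. These results restrict the demand system. We leave it essentially free and change the seller's criterion. Other foundations for tiers rest on consumer learning (Pernoud and Yang, 2025) and on ease of search (Yang and Dworczak, 2026). Both take values to be additive in the bundling problem.

Worst-case analysis has produced foundations for separate sales (Carroll, 2017), pure bundling (Deb and Roesler, 2024), and bundling by category (Che and Zhong, 2025). We know of no earlier worst-case foundation for nested bundling with general non-additive values. Our one-sided uncertainty is in the spirit of the unknown actions in Carroll (2015). Madar\'asz and Prat (2017) obtain approximate guarantees for a seller with a slightly wrong model. The closest exact result is in Zhang and Zhou (2026, Section 4.2). They show that a seller facing local misspecification need only elicit the modeled type when the modeled preferences have monotonic expectational differences, a single-crossing property over lotteries. Theorem~\ref{thm:main} assumes no single crossing between non-nested bundles or between lotteries.

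Hart and Reny (2015) discovered that higher values can lower the optimal revenue from several goods, and our least favorable market exploits this. The construction combines three familiar tools: equal-revenue distributions, the marginal-revenue bound (Myerson, 1981; Bulow and Roberts, 1989), and potentials defined by longest paths (Rochet, 1987).

The repeated-purchase benchmark comes from Briest et al.\ (2015) and Chawla, Teng, and Tzamos (2022). The latter show that item pricing loses a factor logarithmic in the number of goods. Chawla et al.\ (2022) obtain a constant for a unit-demand buyer when the \emph{goods} are totally ordered. Theorem~\ref{thm:approx} obtains one when the \emph{consumers} are. Its proof uses the standard device of a randomly shifted geometric grid.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:sketch} outlines the proofs, which are given in full in Appendix~\ref{sec:proof}. Section~\ref{sec:app} contains the applications and Section~\ref{sec:conclusion} the open questions.

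\section{Model}\label{sec:model}

There are $n$ goods. Let $\B:=2^{\{1,\dots,n\}}$ be the set of bundles and $\overline b$ the grand bundle. Producing $b$ costs $C(b)$, where $C(\emptyset)=0$. Functions of bundles are extended to lotteries by taking expectations.

\paragraph{The Baseline.} Each consumer has a \emph{rank} $q$, uniformly distributed on $(0,1]$. A smaller rank means a higher type: if types $t$ have distribution $F$, then $q=1-F(t)$. In the seller's \emph{baseline} model, rank $q$ values bundle $b$ at $P(b,q)$. Thus $P(b,\cdot)$ is the demand curve for $b$. We assume that $P(\emptyset,\cdot)=0$, that each $P(b,\cdot)$ is Lipschitz on $[0,1]$, and that
\begin{equation}\label{eq:mono}
P(b',q)-P(b,q)\ \text{ is nonnegative and nonincreasing in $q$ whenever } b\subset b'.
\end{equation}
The profit curve of $b$ and its marginal profit, defined almost everywhere, are
\[
\pi(b,q):=q\,\big(P(b,q)-C(b)\big),\qquad \phi(b,q):=\partial_q\pi(b,q).
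\]

\paragraph{Omitted Uses.} A \emph{valuation} is a function $u:\B\to\R$ that is nondecreasing under inclusion and has $u(\emptyset)=0$. A \emph{market} is a joint distribution of $(q,u)$ under which $q$ is uniform. For $\eps\in[0,\infty]$, let $\M_\eps$ be the set of markets in which, almost surely,
\[
u(b)=P(b,q)+w(b)\quad\text{for some valuation $w$ with } w(\overline b)\le\eps .
\]
The function $w$ may differ across consumers. The only market in $\M_0$ is the baseline.

\paragraph{Mechanisms.} A \emph{mechanism} $M=(a,p)$ measurably assigns a lottery $a\in\Delta(\B)$ and a payment $p$ to every report $(q,u)$. It must be incentive compatible (IC) and individually rational (IR) for the payoff $u(a)-p$. Its profit in market $\mu$ is $\Pi(M,\mu):=\E_\mu[p-C(a)]$.\footnote{IC for the zero valuation bounds payments from below, so the expectation exists. A mechanism defined only on the types of one bounded market extends to all reports: offer the closure of its range together with the outside option.} The seller's problem is
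\[
V(\eps):=\sup_M\ \inf_{\mu\in\M_\eps}\Pi(M,\mu).
\]
The infimum is the \emph{guarantee} of $M$. A mechanism is \emph{robustly optimal} if it guarantees $V(\eps)$. For $\eps=0$ this is Bayesian optimality.

A \emph{menu} is a finite list of bundles with prices, including $\emptyset$ at price $0$. A consumer picks a best option. Ties go to the higher markup (price less cost), and any remaining ties follow a fixed order. A menu is \emph{nested} if its bundles form a chain under inclusion.

\subsection{Discussion of Assumptions}

\paragraph{Generality of the Baseline.} The standing assumptions of Yang (2023) imply ours. We drop the quasi-concavity of profits and of incremental profits, and the efficiency of the grand bundle for the highest type. Condition~\eqref{eq:mono} does not compare non-nested bundles. The ranking of two such bundles can reverse any number of times as $q$ varies.

\paragraph{One-sided Uncertainty.} With $\eps=\infty$, the seller knows only that each consumer would pay at least the baseline amount for each upgrade. Evidence that an upgrade was accepted gives a bound in this direction. The asymmetry matters: it makes comparisons between nested bundles more reliable than other comparisons. Section~\ref{subsec:bounds} allows bounds in both directions.

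\section{Main Results}\label{sec:main}

\subsection{Robust Optimality of Nested Bundling}

A \emph{path} $L$ consists of bundles $\emptyset=b_0,b_1,\dots,b_m$, with $m\ge0$ and $b_k\ne b_{k-1}$, and cutoffs $1=q_0\ge q_1\ge\dots\ge q_m>q_{m+1}=0$. Its \emph{assignment} is $\beta_L(q):=b_k$ for $q\in(q_{k+1},q_k]$. Step $k$ is an \emph{upgrade} if $b_{k-1}\subset b_k$ and a \emph{break} otherwise. A path without breaks is \emph{nested}. Let
\[
\Phi(L):=\sum_{k=1}^m\big[\pi(b_k,q_k)-\pi(b_{k-1},q_k)\big]=\int_0^1\phi(\beta_L(q),q)\dd q,
\qquad Q(L):=\sum_{\text{breaks }k}q_k .
\]

Let $N$ be the maximum of $\Phi$ over nested paths. It exists because there are finitely many chains and $\Phi$ is continuous in the cutoffs, where a step with cutoff $0$ is dropped. No nested menu earns more than $N$ in the baseline. Indeed, choices from such a menu are monotone by~\eqref{eq:mono}, and no upgrade can be priced above its value to its marginal buyer.

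Given a nested path that attains $N$, set
\begin{equation}\label{eq:prices}
p_k:=\sum_{j=1}^k\big[P(b_j,q_j)-P(b_{j-1},q_j)\big],
\end{equation}
and delete any tier whose markup does not exceed the markups of all smaller tiers. We call the result a \emph{best nested menu}. Finally, define the threshold
\[
\eps^*:=\max\Big\{0,\ \sup_{L:\,Q(L)>0}\frac{\Phi(L)-N}{Q(L)}\Big\}.
\]

\begin{theorem}\label{thm:main}
The threshold $\eps^*$ is finite. For every $\eps\in[\eps^*,\infty]$:
\begin{itemize}
\item[(i)] A best nested menu is robustly optimal among all mechanisms, and $V(\eps)=N$.
\item[(ii)] There is a market $\mu^*\in\M_\eps$, in which the valuation is a function of the rank, such that no mechanism earns more than $N$ in $\mu^*$.
\item[(iii)] Suppose that $\eps>\eps^*$ and that all nested paths attaining $N$ have the same assignment, with tiers $b_1\subset\dots\subset b_m$ and cutoffs $q_1>\dots>q_m$. Then $\mu^*$ can be chosen so that every mechanism earning $N$ in $\mu^*$ sells $b_k$ at price $p_k$ to almost all ranks in $(q_{k+1},q_k]$. In particular, every robustly optimal mechanism offers these tiers at these prices.
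\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{subsec:proof-main}.
\end{proof}

Thus the menu and $\mu^*$ form a saddle point. Neither lotteries nor randomization over mechanisms can raise the guarantee. The seller also need not know $\eps$, since one menu is optimal for all $\eps\ge\eps^*$.

To bound the threshold, let $\overline\Phi:=\int_0^1\max_b\phi(b,q)\dd q$. This is the usual marginal-revenue bound on profit in the baseline.

\begin{prop}\label{prop:threshold}
We have $\eps^*\le\max_b\{P(b,0)-C(b)\}$. If the grand bundle has the highest marginal profit at almost every $q\le\overline q$, for some $\overline q\in(0,1]$, then also
\[
\eps^*\le\frac{\min\{N,\ \overline\Phi-N\}}{\overline q}.
\]
\end{prop}
\begin{proof}
See Appendix~\ref{subsec:proof-threshold}.
\end{proof}

\begin{rmk}
Such a $\overline q$ exists under the assumptions of Yang (2023), because marginal profits are then continuous and the grand bundle is uniquely efficient at $q=0$. The proof of his Theorem 1 shows that the nesting condition gives $\overline\Phi=N$, and hence $\eps^*=0$. When that condition fails, the amount of uncertainty needed to justify tiers may become positive, but it is always finite.
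\end{rmk}

\begin{rmk}
Part (iii) says that the tiers must be offered. It does not rule out additional options that leave the guarantee unchanged.
\end{rmk}

\subsection{Characterization of the Optimal Menu}

Under quasi-concavity, the optimal tiers can be read off from the monopoly problems for single upgrades. No nesting condition is needed.

\begin{cor}\label{cor:menu}
Suppose that, for all $b\subset b'$, the curve $\pi(b',\cdot)-\pi(b,\cdot)$ is strictly quasi-concave on $[0,1]$, with maximizer $D^*(b,b')$ and maximum $\pi^*(b,b')$. Then $N$ is the maximum of $\sum_k\pi^*(b_{k-1},b_k)$ over chains from $\emptyset$ along which $D^*(b_{k-1},b_k)$ is positive and strictly decreasing.
\end{cor}
\begin{proof}
Each such chain defines a nested path. Conversely, take a nested path that attains $N$ in the fewest steps. Its cutoffs $q_1,\dots,q_m$ are distinct, since two steps with the same cutoff can be merged. Each cutoff is therefore a local maximizer of its own term in $\Phi$, and so is the global one.
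\end{proof}

We next consider $\eps<\eps^*$. Call the baseline \emph{pairwise regular} if the difference of any two profit curves is either concave or convex. An example is $P(b,q)=v(b)\,t(q)$ with $q\,t(q)$ concave, for any valuation $v$ and any costs.

\begin{theorem}\label{thm:char}
For every $\eps\in[0,\infty)$,
\[
V(\eps)\le\sup_L\big\{\Phi(L)-\eps\,Q(L)\big\}.
\]
If the baseline is pairwise regular, then equality holds and a deterministic menu is robustly optimal. In that case, a nested menu is robustly optimal if and only if $\eps\ge\eps^*$.
\end{theorem}
\begin{proof}
See Appendix~\ref{subsec:proof-char}.
\end{proof}

The optimal menu prices a maximizing path as in~\eqref{eq:prices}, with a discount of $\eps$ at every break. The discount compensates a consumer for the goods that he gives up.

\subsection{Performance When the Baseline Is Correct}

How much do tiers lose if there are no omitted uses after all? The answer depends on whether the seller can stop consumers from combining purchases.

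Write $(a(q),p(q))$ for the outcome of rank $q$ in the baseline, and let $\kappa\ge1$. A mechanism is \emph{$\kappa$-arbitrage-proof} if, for every rank $q$ and every finite list of ranks $y_1,\dots,y_j$,
\begin{equation}\label{eq:arb}
P(a(q),q)-p(q)\ \ge\ \E\big[P(S_1\cup\dots\cup S_j,\,q)\big]-\kappa\sum_{i=1}^jp(y_i),
\end{equation}
where the bundles $S_i\sim a(y_i)$ are independent. Any outcome under unrestricted repeated purchases satisfies this with $\kappa=1$. A larger $\kappa$ lets the seller charge more for a package than for its parts.

\begin{theorem}\label{thm:approx}
Suppose that $C(b\cup b')\le C(b)+C(b')$ for all $b,b'$.
\begin{itemize}
\item[(i)] If a $\kappa$-arbitrage-proof mechanism has revenue $R$ and profit $\Pi$ in the baseline, then
\[
N\ \ge\ \frac{1}{\ln r}\Big(\Pi-\frac{\kappa R}{r-1}\Big)\qquad\text{for every } r>1 .
\]
In particular, with zero costs and $\kappa=1$, we have $N\ge\Pi/(3\ln2)\ge0.48\,\Pi$.
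\item[(ii)] For every $\kappa\ge1$ and $\eta>0$, there are a baseline with zero costs and a $\kappa$-arbitrage-proof mechanism with $\Pi>0$ such that
\[
\frac N\Pi\ \le\ \frac{\kappa}{(\kappa+1)\ln(\kappa+1)}+\eta .
\]
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{subsec:proof-approx}.
\end{proof}

With zero costs and $\kappa=1$, the worst ratio therefore lies between $0.48$ and $0.73$. As $\kappa\to\infty$, the choice $r=1+\kappa\ln\kappa$ shows that it is $(1+o(1))/\ln\kappa$. Some restriction on arbitrage is thus necessary for any positive ratio.

\subsection{An Example}

\begin{ex}
We use Example 1 of Yang (2023) with $(\alpha,\beta,\gamma)=(1,2,4.5)$. Costs are zero and $t$ is uniform on $[0,2]$. The bundles $\{1\}$, $\{2\}$, and $\{1,2\}$ are worth $t$, $t^2$, and $t+t^2+t^{4.5}$. The figures below are rounded.

The highest marginal profit belongs to $\{1\}$ for $t\in(1,1.577)$, to $\{2\}$ for $t\in(1.577,1.594)$, and to $\{1,2\}$ for $t>1.594$. This assignment can be implemented, so the Bayesian optimum is not nested. The best nested menu sells $\{1\}$ at $1$ and $\{1,2\}$ at $11.6$. We have $N=2.67$, $\overline\Phi-N=0.00022$, and $\overline q=0.203$.

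By Proposition~\ref{prop:threshold}, the two tiers are robustly optimal when $\eps\ge0.0011$. This is nearly sharp. The non-nested path has one break, at $q=0.211$. By Lemma~\ref{lem:guarantee} below, it guarantees $\overline\Phi-0.211\,\eps$, which exceeds $N$ when $\eps\le0.0010$.
\end{ex}

\subsection{Discussion of Intuition}

For deterministic menus and $\eps=\infty$, there is a direct way to see Theorem~\ref{thm:main}. Take any menu, and pass through the consumers from the lowest type to the highest. Suppose that each has an overriding need for the goods chosen by the types just below him. He then chooses only among supersets of that bundle, and he compares them as he would in the baseline. The resulting choices form a chain, and no upgrade sells for more than its baseline value. The menu earns no more than a nested one.

This argument tailors the market to the menu and may use large values of $w$. It also does not cover lotteries, which can deliver part of what a consumer needs. The market built from opportunity costs avoids all three limitations.

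\section{Proof Sketch for the Main Results}\label{sec:sketch}

\subsection{Proof Sketch for Theorems \ref{thm:main} and \ref{thm:char}}

We first describe $\M_\eps$ by lower bounds on the differences $u(b')-u(b)$. The bound is the baseline difference for an upgrade, and the baseline difference less $\eps$ for a break. Pricing each step of a path at its bound gives the path the value $\Phi-\eps Q$. This value is guaranteed if higher types are at least as willing to take each step (Lemma~\ref{lem:guarantee}).

Next, let $J(b,q)$ be the best value of a path that starts from $b$ and serves only the top $q$ consumers. The least favorable market gives rank $q$ the valuation
\begin{equation}\label{eq:ustar}
u^*(b,q):=C(b)+\frac{J(\emptyset,q)-J(b,q)}{q}.
\end{equation}
Prepending a step to a path shows that this market is admissible. The incentive constraints between nearby ranks bound the profit of every mechanism by $J(\emptyset,1)$ (Lemma~\ref{lem:market}). For $\eps\ge\eps^*$, that number is $N$.

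For uniqueness, we add to the definition of $J$ a small reward for leaving the optimal assignment. The same bound then makes every departure from that assignment strictly unprofitable.

\subsection{Proof Sketch for Theorem \ref{thm:approx}}

Sample ranks on a geometric grid, and let each tier be the union of the bundles bought by the sampled ranks so far. The next sampled consumer could have assembled that tier himself, but he preferred his own option. He is therefore willing to pay for the upgrade at least his own payment less the cost of assembling the tier. These deductions form a geometric series.

\section{Applications}\label{sec:app}

\subsection{Bayesian Optimality and Monotonicity of Profit}

Let $\operatorname{Opt}(\mu):=\sup_M\Pi(M,\mu)$, and let $\mu_0$ be the baseline. The markets in $\M_\infty$ are those in which every consumer values every upgrade at least as much as in $\mu_0$.

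\begin{prop}
We have $\min_{\mu\in\M_\infty}\operatorname{Opt}(\mu)=N$. Hence nested bundling is Bayesian optimal in $\mu_0$ if and only if $\operatorname{Opt}(\mu)\ge\operatorname{Opt}(\mu_0)$ for all $\mu\in\M_\infty$.
\end{prop}
\begin{proof}
Theorem~\ref{thm:main}(i) gives $\operatorname{Opt}\ge N$ on $\M_\infty$, and part (ii) gives equality at $\mu^*$. Nested bundling is optimal in $\mu_0$ exactly when $\operatorname{Opt}(\mu_0)=N$.
\end{proof}

So the nonmonotonicity found by Hart and Reny (2015) occurs at \emph{every} baseline at which tiers are suboptimal. The largest possible fall in profit equals the entire advantage of the optimal mechanism over tiers.

\subsection{Optimal Menus from Pairwise Bounds}\label{subsec:bounds}

The seller need not have a complete baseline. Suppose that she knows numbers $\ell(b,b',q)\in[-\infty,\infty)$, for $b\ne b'$, such that almost surely
\begin{equation}\label{eq:bounds}
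u(b')-u(b)\ge\ell(b,b',q).
\end{equation}
The value $-\infty$ means that she knows nothing about that comparison. By free disposal, we take $\ell(b,b',q)\ge0$ for $b\subset b'$. Let $\M(\ell)$ be the set of markets satisfying~\eqref{eq:bounds}, and define the \emph{value} of a path by
\begin{equation}\label{eq:W}
W(L):=\sum_{k=1}^mq_k\big[\ell(b_{k-1},b_k,q_k)-C(b_k)+C(b_{k-1})\big].
\end{equation}

\begin{prop}\label{prop:bounds}
Suppose that each bound is nonincreasing in $q$ and that some valuation satisfies all the bounds at all ranks. Then
\[
\sup_M\inf_{\mu\in\M(\ell)}\Pi(M,\mu)=\min_{\mu\in\M(\ell)}\operatorname{Opt}(\mu)=\sup_LW(L).
\]
The first supremum is unchanged if $M$ is restricted to deterministic menus. If only upgrades have finite bounds, it is unchanged if $M$ is restricted to nested menus.
\end{prop}
\begin{proof}
Lemma~\ref{lem:guarantee} applies to every path of finite value. For the upper bound, let $u^\circ$ satisfy all the bounds and put $s:=u^\circ-C$. A path from $(b,q)$, as defined in Appendix~\ref{subsec:lemmas}, has value at most
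\[
\sum_kq_k\big[s(b_k)-s(b_{k-1})\big]=\sum_k(q_k-q_{k+1})\big[s(b_k)-s(b)\big]\le q\,(\max s-\min s).
\]
So Lemma~\ref{lem:market} applies with $\psi=0$.
\end{proof}

For instance, suppose that costs increase with the bundle and that, beyond free disposal, the seller knows only that $u(b)\ge P(b,q)$ for each $b$. Every step after the first then has nonpositive value, and she should sell one bundle at its monopoly price. A second tier requires evidence on the demand for an upgrade.

\subsection{Several Product Lines}

Partition the goods into lines $G_1,\dots,G_d$. Line $i$ has a baseline $P_i$, costs $C_i$, and best nested profit $N_i$. Costs add across lines. A consumer has a uniformly distributed rank $q^i$ in each line, and the seller does not know the joint distribution of these ranks. His valuation is
\[
u(b)=\sum_iP_i(b\cap G_i,q^i)+w(b),
\]
where $w$ is an unknown valuation that may link goods in different lines.

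\begin{prop}
It is robustly optimal to offer a best nested menu for each line, with prices adding across lines. The guarantee is $\sum_iN_i$.
\end{prop}
\begin{proof}
Suppose that a consumer chooses, in some line, a tier below the last posted tier whose cutoff is at least his rank. Moving up to that tier in this line alone weakly raises his payoff and strictly raises the markup. This contradicts the tie-breaking rule. As in Lemma~\ref{lem:guarantee}, line $i$ therefore earns at least $N_i$.

For the upper bound, let all the ranks coincide. The baseline $\sum_iP_i$ satisfies our assumptions. Each of its nested paths restricts to a nested path in every line, and $\Phi$ adds across lines. Its best nested profit is therefore at most $\sum_iN_i$. Now apply Theorem~\ref{thm:main}(ii).
\end{proof}

With one good in each line, this gives separate monopoly prices, as in Carroll (2017). With several, it also determines the mechanism within each line.

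\section{Conclusion}\label{sec:conclusion}

A one-dimensional model may recommend a complicated mechanism, but the advantage of that mechanism over tiers depends on consumers having no further uses for the goods. Once such uses can be large enough, the best nested menu is exactly optimal in the worst case, whatever the demand curves and costs.

We have not solved the Bayesian problem for a general baseline, or the robust problem for $\eps<\eps^*$ without pairwise regularity. The exact constant in Theorem~\ref{thm:approx} for $\kappa=1$ also remains open.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Bergemann, D., A. Bonatti, A. Haupt, and A. Smolin (2022): ``The Optimality of Upgrade Pricing,'' in \emph{Web and Internet Economics (WINE 2021)}.

Briest, P., S. Chawla, R. Kleinberg, and S. M. Weinberg (2015): ``Pricing Lotteries,'' \emph{Journal of Economic Theory}, 156.

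Bulow, J. and J. Roberts (1989): ``The Simple Economics of Optimal Auctions,'' \emph{Journal of Political Economy}, 97.

Carroll, G. (2015): ``Robustness and Linear Contracts,'' \emph{American Economic Review}, 105.

Carroll, G. (2017): ``Robustness and Separation in Multidimensional Screening,'' \emph{Econometrica}, 85.

Chawla, S., R. Rezvan, Y. Teng, and C. Tzamos (2022): ``Pricing Ordered Items,'' in \emph{STOC}; arXiv:2106.04704.

Chawla, S., Y. Teng, and C. Tzamos (2022): ``Buy-Many Mechanisms Are Not Much Better than Item Pricing,'' \emph{Games and Economic Behavior}, 134.

Che, Y.-K. and W. Zhong (2025): ``Robustly Optimal Mechanisms for Selling Multiple Goods,'' \emph{Review of Economic Studies}; arXiv:2105.02828.

Deb, R. and A.-K. Roesler (2024): ``Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness,'' \emph{Review of Economic Studies}; arXiv:2105.12304.

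Feng, Z. (2025): ``A Constructive Characterization of Optimal Bundling,'' arXiv:2502.07863.

Ghili, S. (2023): ``A Characterization for Optimal Bundling of Products with Nonadditive Values,'' \emph{American Economic Review: Insights}, 5.

Haghpanah, N. and J. Hartline (2021): ``When Is Pure Bundling Optimal?'' \emph{Review of Economic Studies}, 88.

Hart, S. and P. J. Reny (2015): ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics}, 10.

Madar\'asz, K. and A. Prat (2017): ``Sellers with Misspecified Models,'' \emph{Review of Economic Studies}, 84.

Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6.

Pernoud, A. and F. Yang (2025): ``Bundling against Learning,'' working paper.

Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16.

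Yang, F. (2023): ``The Simple Economics of Optimal Bundling,'' arXiv:2212.12623, version of April 2023.

Yang, F. (2025): ``Nested Bundling,'' \emph{American Economic Review}, 115, 2970--3013.

Yang, F. (2026): ``Screening Frontiers,'' arXiv:2602.20087.

Yang, F. and P. Dworczak (2026): ``Searchable Menus,'' arXiv:2608.17446.

Zhang, Y. and Y. Zhou (2026): ``Knowledge-Based Mechanisms,'' arXiv:2609.03439.

Zhong, W. (2026): ``Bundling Complements,'' arXiv:2607.07982.

\endgroup

\newpage
\appendix

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Two Lemmas}\label{subsec:lemmas}

We work with general bounds $\ell$ as in~\eqref{eq:bounds}, which are nonnegative for upgrades but need not be monotone in $q$. Paths are valued by~\eqref{eq:W}.

\begin{lemma}[Guarantee of a path]\label{lem:guarantee}
Let $L$ be a path of finite value such that
\[
\ell(b_{k-1},b_k,q)\ge\ell(b_{k-1},b_k,q_k)\qquad\text{for all $k\ge1$ and all } q\le q_k .
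\]
Put $p_k:=\sum_{j=1}^k\ell(b_{j-1},b_j,q_j)$ and $z_k:=p_k-C(b_k)$, so that $p_0=z_0=0$. Post $(\emptyset,0)$ and every $(b_k,p_k)$ with $z_k>\max_{j<k}z_j$. This menu earns at least $W(L)$ in every market in $\M(\ell)$.
\end{lemma}

\begin{proof}
Take a consumer with rank in $(q_{k+1},q_k]$. By hypothesis, $u(b_j)-p_j$ is nondecreasing in $j$ for $0\le j\le k$. Let $i$ be the last posted index with $i\le k$. He weakly prefers option $i$ to all earlier options. Posted markups increase with the index and ties go to the higher markup, so he chooses an index of at least $i$. His markup is then at least $z_i=\max_{j\le k}z_j\ge z_k$. Profit is therefore at least
\[
\sum_{k=1}^m(q_k-q_{k+1})z_k=\sum_{k=1}^mq_k(z_k-z_{k-1})=W(L).\qedhere
\]
\end{proof}

A \emph{path from $(b,q)$} is defined like a path, except that $b_0=b$ and $q_0=q$. Its assignment is defined on $(0,q]$. Let $\psi:\B\times[0,1]\to[0,\infty)$ be continuous in its second argument. We use $\psi\ne0$ only for uniqueness. Put $J(b,0):=0$ and, for $q>0$,
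\[
J(b,q):=\sup_{L\text{ from }(b,q)}\Big\{W(L)+\int_0^q\psi(\beta_L(x),x)\dd x\Big\}.
\]
The path with no steps shows that $J\ge0$.

\begin{lemma}[Least favorable market]\label{lem:market}
Suppose that $J(b,q)/q$ is bounded. The market $\mu^*$ in which rank $q$ has the valuation~\eqref{eq:ustar} belongs to $\M(\ell)$. If a mechanism $M$ gives rank $q$ the lottery $a(q)$ in this market, then
\[
\Pi(M,\mu^*)+\int_0^1\psi(a(q),q)\dd q\ \le\ J(\emptyset,1).
\]
\end{lemma}

\begin{proof}
We can prepend the step from $b$ to $b'$, with cutoff $q$, to any path from $(b',q)$. For $y<q$, we can also regard any path from $(b,y)$ as a path from $(b,q)$. These operations give
\begin{align}
J(b,q)&\ge q\big[\ell(b,b',q)-C(b')+C(b)\big]+J(b',q),\label{eq:J1}\\
J(b,q)&\ge J(b,y)+\int_y^q\psi(b,x)\dd x\qquad(0\le y<q).\label{eq:J2}
\end{align}
By~\eqref{eq:J1}, $u^*(b',q)-u^*(b,q)\ge\ell(b,b',q)$. Since $u^*(\emptyset,q)=0$ and the bounds on upgrades are nonnegative, $u^*(\cdot,q)$ is a valuation. By~\eqref{eq:J2}, $J$ is monotone in $q$, so $u^*$ is measurable. Hence $\mu^*\in\M(\ell)$.

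Let $p(q)$ be the payment of rank $q$, and let $z(q):=p(q)-C(a(q))$. The markup $z$ is bounded below by IC. It is bounded above by IR, because $u^*$ is bounded. If rank $y$ takes the outcome of rank $q$, his payoff is
\[
\frac{J(\emptyset,y)-J(a(q),y)-y\,z(q)}{y}.
\]
Define $H(q):=q\,z(q)+J(a(q),q)$. Then IR and IC read
\[
H(q)\le J(\emptyset,q),\qquad H(y)\le y\,z(q)+J(a(q),y).
\]
For $0<y<q$, the second inequality and~\eqref{eq:J2} give
\[
H(q)-H(y)\ \ge\ (q-y)\,z(q)+\int_y^q\psi(a(q),x)\dd x .
\]
Set $y=q-h$, integrate over $q\in(h,1]$, and divide by $h$. With $\omega$ a modulus of continuity of $\psi$, we obtain
\[
\frac1h\int_{1-h}^1H(q)\dd q-\frac1h\int_0^hH(q)\dd q\ \ge\ \int_h^1\big[z(q)+\psi(a(q),q)\big]\dd q-\omega(h).
\]
The first term on the left is at most $J(\emptyset,1)$. The second is $O(h)$, because $H(q)/q$ is bounded. Letting $h\to0$ proves the claim.
\end{proof}

In the rest of the appendix we use the bounds
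\[
\ell_\eps(b,b',q):=
\begin{cases}
P(b',q)-P(b,q)&\text{if } b\subset b',\\
P(b',q)-P(b,q)-\eps&\text{otherwise,}
\end{cases}
\]
with $\eps<\infty$. Write $w=u-P(\cdot,q)$. The bounds for upgrades say that $w$ is nondecreasing. The bound for $(\overline b,\emptyset)$ says that $w(\overline b)\le\eps$. Together these imply all the other bounds. So $\M(\ell_\eps)=\M_\eps$.

Let $\Lambda$ be a bound on $|\phi|$. A path from $(b,q)$ has value
\[
W(L)=\int_0^q\phi(\beta_L(x),x)\dd x-\pi(b,q)-\eps\,Q(L)\ \le\ 2\Lambda q .
\]
Thus Lemma~\ref{lem:market} applies for every $\psi$. For a path from $(\emptyset,1)$, we have $W=\Phi-\eps Q$.

\subsection{Proof of Proposition \ref{prop:threshold}}\label{subsec:proof-threshold}

Cut a path at its breaks into \emph{runs} of nested bundles. A run $b_i\subset\dots\subset b_l$ contributes
\[
\sum_{k=i}^l\big[\pi(b_k,q_k)-\pi(b_k,q_{k+1})\big]
\]
to $\Phi$. We claim that this is at most $N$. If $\pi(b_l,q_{l+1})<0$, then $\pi(b_l,q_l)\le\pi(b_l,q_{l+1})$, because $P(b_l,\cdot)$ is nonincreasing. Dropping the last term then weakly raises the sum. By repeating this, we may assume that the run is empty, in which case the claim is clear, or that $\pi(b_l,q_{l+1})\ge0$. In the latter case the sum is at most
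\[
\pi(b_i,q_i)+\sum_{k=i+1}^l\big[\pi(b_k,q_k)-\pi(b_{k-1},q_k)\big].
\]
This is $\Phi$ of a nested path, which proves the claim.

Let $S:=\max_b\{P(b,0)-C(b)\}\ge0$. Since $\phi(b,q)\le P(b,q)-C(b)\le S$, a run that starts at break $k$ also contributes at most $Sq_k$. Using the claim for the first run, we get $\Phi(L)\le N+S\,Q(L)$. Hence $\eps^*\le S$.

For the second bound, take any path $L$. Keep its steps with cutoffs above $\overline q$, and then upgrade to $\overline b$ at $\overline q$ unless the path is already at $\overline b$. The new path $L'$ has $\Phi(L')\ge\Phi(L)$. Let $j$ be its number of breaks, so that $Q(L)\ge j\,\overline q$. The claim gives $\Phi(L')\le(j+1)N$, and clearly $\Phi(L')\le\overline\Phi$. Therefore
\[
\Phi(L)-N\ \le\ j\min\{N,\overline\Phi-N\}\ \le\ \frac{Q(L)}{\overline q}\min\{N,\overline\Phi-N\}.
\]
This proves the second bound. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof-main}

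The threshold is finite by Proposition~\ref{prop:threshold}.

\paragraph{Proof of the Optimality Part.} By~\eqref{eq:mono}, a nested path satisfies the hypothesis of Lemma~\ref{lem:guarantee}, and only the bounds on upgrades are used. So a best nested menu earns at least $N$ in every market in $\M_\infty$.

For the converse, use the bounds $\ell_{\eps^*}$ and $\psi=0$. The definition of $\eps^*$ gives
\[
J(\emptyset,1)=\sup_L\{\Phi(L)-\eps^*Q(L)\}=N .
\]
Lemma~\ref{lem:market} then yields a market in $\M_{\eps^*}\subseteq\M_\eps$ in which no mechanism earns more than $N$. This proves (i) and (ii).

\paragraph{Proof of the Uniqueness Part.} Since $\M_\eps$ grows with $\eps$, we may assume that $\eps^*<\eps<\infty$. We use the bounds $\ell_\eps$. Let $\beta^*$ be the unique optimal nested assignment, and let $\delta(q)$ be the distance from $q$ to $\{0,1,q_1,\dots,q_m\}$.

\paragraph{Step 1.} For $\eta>0$, define
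\[
\gamma(\eta):=\inf\big\{N-W(L):\ \beta_L(q)\ne\beta^*(q)\text{ for some $q$ with }\delta(q)\ge\eta\big\},
\]
with $\inf\emptyset=\infty$. This function is nonnegative and nondecreasing. We claim that it is positive.

Suppose instead that such paths $L_i$ have $W(L_i)\to N$. Every path satisfies $W\le N-(\eps-\eps^*)Q$, so $Q(L_i)\to0$ and $\Phi(L_i)\to N$. Let $L_i'$ be the nested path formed by the steps of $L_i$ before its first break, or $L_i$ itself if it has no break. The two assignments agree on $(Q(L_i),1]$. Hence $\Phi(L_i')\to N$. Moreover, for large $i$, the assignment of $L_i'$ still differs from $\beta^*$ at a point $q$ with $\delta(q)\ge\eta$.

Now $\beta^*$ is constant on $(q-\eta,q+\eta)$, and a nested path assigns each bundle to an interval. So $\beta_{L_i'}$ differs from $\beta^*$ on all of $(q-\eta,q)$ or on all of $(q,q+\eta)$. Pass to a subsequence with a fixed chain and convergent cutoffs. The limit is a nested path that attains $N$ and differs from $\beta^*$ on a set of measure at least $\eta$. This contradicts uniqueness.

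\paragraph{Step 2.} Define
\[
\psi(b,q):=\mathbf 1\{b\ne\beta^*(q)\}\int_0^{\delta(q)}\min\{\gamma(\eta),1\}\dd\eta ,
\]
with $\psi(b,0):=0$. This is continuous in $q$, because $\delta$ vanishes where $\beta^*$ jumps. For every path $L$ and every $q$, we have $\psi(\beta_L(q),q)\le N-W(L)$. Indeed, the right side is nonnegative. If the left side is positive, it is at most $\gamma(\delta(q))$, and $L$ is one of the paths in that infimum.

It follows that $J(\emptyset,1)=N$ for this $\psi$ as well. Let $\mu^*$ be the corresponding market. By Lemma~\ref{lem:market}, no mechanism earns more than $N$ in $\mu^*$, and one that earns $N$ has $\int\psi(a(q),q)\dd q=0$. By Step 1, such a mechanism gives $\beta^*(q)$ with probability one to almost every rank $q$.

\paragraph{Step 3.} It remains to determine the prices. Put
\[
d_k:=p_k-p_{k-1}-C(b_k)+C(b_{k-1}),\qquad T_k:=\sum_{i>k}q_id_i .
\]
For $0\le k\le m$ and every positive $q\in[q_{k+1},q_k]$, we have $J(b_k,q)=T_k$. The remaining steps of the optimal path attain $T_k$. A better continuation could be appended to its first $k$ steps, contradicting $J(\emptyset,1)=N$.

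For $k\ge1$ and $q\in(q_{k+1},q_k]$, we also have $J(b_{k-1},q)\le J(b_{k-1},q_k)=T_{k-1}$. Hence
\[
u^*(b_k,q)-u^*(b_{k-1},q)\ \le\ C(b_k)-C(b_{k-1})+\frac{q_kd_k}{q}.
\]
As $q\uparrow q_k$, the right side tends to $p_k-p_{k-1}$.

By IC, all consumers who receive $b_k$, for $k\ge1$, pay a common price $p_k'$. Put $p_0':=0$. Using IR for $k=1$ and IC for $k>1$, we obtain $p_k'-p_{k-1}'\le p_k-p_{k-1}$. So $p_k'\le p_k$ for every $k$. Consumers who receive nothing pay at most $0$. Since the mechanism earns
\[
N=\sum_{k=1}^m(q_k-q_{k+1})\big(p_k-C(b_k)\big),
\]
we must have $p_k'=p_k$ for every $k$. \qed

\subsection{Proof of Theorem \ref{thm:char}}\label{subsec:proof-char}

The upper bound is Lemma~\ref{lem:market} with the bounds $\ell_\eps$ and $\psi=0$. Now assume pairwise regularity. Call step $k$ \emph{sorted} if $P(b_k,\cdot)-P(b_{k-1},\cdot)$ is nonincreasing. A path whose steps are all sorted satisfies the hypothesis of Lemma~\ref{lem:guarantee}.

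\paragraph{Step 1.} Every path can be replaced by one with only sorted steps and at least the same value.

Suppose that step $k$ is not sorted. It is then a break, so $k\ge2$. The difference $\pi(b_k,\cdot)-\pi(b_{k-1},\cdot)$ vanishes at $0$. If it were concave, its ratio to $q$ would be nonincreasing and the step would be sorted. So it is convex, and $W$ is convex in $q_k$. We can therefore move $q_k$ to $q_{k-1}$ or to $q_{k+1}$ without lowering $W$.

If the new cutoff is $0$, delete the step. Otherwise two consecutive steps share a cutoff. Merge them, or delete both if they return to the same bundle. This leaves $\Phi$ unchanged and does not raise $Q$. The path has become shorter, so the process ends.

\paragraph{Step 2.} The supremum of $W$ is attained.

Take a path with sorted steps, and let $0=i_0<i_1<\cdots$ be the indices posted in Lemma~\ref{lem:guarantee}. The posted bundles are distinct. Otherwise one bundle would appear later at a higher price, although the baseline consumer of rank $q_m$ weakly prefers later options.

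Consider the shorter path with bundles $b_{i_j}$ and cutoffs $q_{i_j}$. Each of its steps replaces a sequence of sorted steps, and it is a break only if one of those is. Hence
\[
\ell_\eps(b_{i_{j-1}},b_{i_j},q_{i_j})\ge p_{i_j}-p_{i_{j-1}} .
\]
The value of the shorter path is therefore at least
\[
\sum_{j\ge1}q_{i_j}(z_{i_j}-z_{i_{j-1}})=\sum_k(q_k-q_{k+1})\max_{i\le k}z_i\ \ge\ W(L).
\]
So it suffices to maximize over paths that repeat no bundle. There are finitely many such sequences of bundles, and $W$ is continuous in the cutoffs. A maximizer therefore exists.

\paragraph{Completion of the Proof.} Apply Step 1 to a maximizer, and then apply Lemma~\ref{lem:guarantee}. The resulting menu attains the upper bound. If $\eps<\eps^*$, that bound exceeds $N$, whereas a nested menu earns at most $N$ in the baseline. If $\eps\ge\eps^*$, Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:approx}}\label{subsec:proof-approx}

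\paragraph{Proof of Part (i).} Payments are bounded above by IR. They are nonnegative, since repeating a purchase with a negative price would violate~\eqref{eq:arb}. Let $z(q):=p(q)-C(a(q))$.

Fix $\theta\in[0,1)$ and let $y_k:=r^{-k-\theta}$ for $k\ge0$. Draw $S_k\sim a(y_k)$ independently. Put $B_k:=S_0\cup\dots\cup S_k$ and $B_{-1}:=\emptyset$. For every realization and every $K$, the bundles $B_0,\dots,B_K$ with cutoffs $y_0,\dots,y_K$ form a nested path once repetitions are dropped. So
\[
N\ge\sum_{k=0}^Ky_k\big[P(B_k,y_k)-P(B_{k-1},y_k)-C(B_k)+C(B_{k-1})\big].
\]
We have $P(B_k,y_k)\ge P(S_k,y_k)$ and $C(B_k)-C(B_{k-1})\le C(S_k)$. By~\eqref{eq:arb}, or by IR when $k=0$,
\[
\E\big[P(S_k,y_k)-P(B_{k-1},y_k)\big]\ge p(y_k)-\kappa\sum_{j<k}p(y_j).
\]
Take expectations, use $p\ge0$ and $\sum_{k>j}y_k=y_j/(r-1)$, and let $K\to\infty$. This gives
\[
N\ge\sum_{k=0}^\infty y_k\,f(y_k),\qquad\text{where } f:=z-\frac{\kappa\,p}{r-1}.
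\]
Averaging over $\theta$ yields
\[
N\ge\int_0^\infty r^{-x}f(r^{-x})\dd x=\frac1{\ln r}\int_0^1f(q)\dd q=\frac1{\ln r}\Big(\Pi-\frac{\kappa R}{r-1}\Big).
\]
For zero costs and $\kappa=1$, take $r=4$.

\paragraph{Proof of Part (ii).} Let $\rho:=\kappa+1$ and let $I$ be a positive integer. There is one good of each size $s\in\{\rho^{i/I}:0\le i\le I^2\}$, and we identify goods with their sizes. Let $\sigma(b)$ be the sum of the sizes in $b$. Put $g(\emptyset):=0$ and $g(\{s\}):=s$. For $|b|\ge2$, put
\[
g(b):=\max\Big\{\max_{s\in b}s,\ \ \rho^{\lfloor\log_\rho(\kappa\sigma(b))\rfloor}\Big\}.
\]
Then $g$ is nondecreasing and $g\le\kappa\sigma$. Define
\[
x(q):=\min\{1/q,\rho^I\},\qquad P(b,q):=\min\{g(b),x(q)\},
\]
with $x(0):=\rho^I$. This baseline is Lipschitz and satisfies~\eqref{eq:mono}.

Offer each single good at a price equal to its size. Rank $q$ buys the largest good with $s\le x(q)$ and obtains payoff $0$. The mechanism is $\kappa$-arbitrage-proof because $P(b,q)\le\kappa\sigma(b)$. Its profit satisfies
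\[
\Pi\ge\rho^{-1/I}\int_0^1x(q)\dd q=\rho^{-1/I}(1+I\ln\rho).
\]

Along a chain, $g$ takes at most one value in each interval $[\rho^i,\rho^{i+1})$ with $i$ an integer. Suppose to the contrary that $b\subset b'$ and $\rho^i\le g(b)<g(b')<\rho^{i+1}$. Then $g(b')$ is not an integer power of $\rho$, so it is the size $s$ of a good in $b'$. This good is not in $b$, because $s>g(b)$. Hence $|b'|\ge2$ and
\[
\kappa\sigma(b')\ge\kappa\sigma(b)+\kappa s\ge\rho^i+\kappa\rho^i=\rho^{i+1}.
\]
This gives $g(b')\ge\rho^{i+1}$, a contradiction.

Now take a nested path and put $c_k:=\min\{g(b_k),\rho^I\}$. Step $k$ contributes
\[
\min\{q_kc_k,1\}-\min\{q_kc_{k-1},1\}\ \le\ 1-\frac{c_{k-1}}{c_k}
\]
to $\Phi$. The first step contributes at most $1$. By the previous paragraph, at most $I$ later steps have $c_k>c_{k-1}$. The product of their ratios $c_{k-1}/c_k$ is at least $\rho^{-I}$. Pad this list with ones until it has $I$ entries. By the inequality of arithmetic and geometric means, its sum is at least $I/\rho$. Therefore $N\le1+I(1-1/\rho)$, and
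\[
\limsup_{I\to\infty}\frac N\Pi\le\frac{1-1/\rho}{\ln\rho}=\frac{\kappa}{(\kappa+1)\ln(\kappa+1)}.
\]
Taking $I$ large proves the claim. \qed

\end{document}
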